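\documentclass[letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\NP}[1]{\mathrm{NP}(#1)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\vecc}{\mathbf{vec}}

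\title[Carleson's theorem in the row ball]{Carleson's interpolation theorem and the column-row property in the row ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a sequence of points of arbitrary matrix sizes in the noncommutative row ball is interpolating if and only if it is weakly separated and satisfies the Carleson condition. This answers a question of Dayan. The theorem holds even though the column-row property fails for the free semigroup algebras, as Augat, Jury and Pascoe discovered. We also show that the mechanism behind their example is the only one: a quotient of a free semigroup algebra fails the column-row property exactly when it approximately contains every full matrix algebra. Consequently any polynomial identity implies the column-row property, with a constant independent of the number of variables. Both results come from a decomposition of Fock space vectors into level sets.
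\end{abstract}

\maketitle

\section{Introduction}

\subsection{} This paper characterizes the interpolating sequences for the bounded noncommutative functions in the row ball, and the quotients of this algebra which have the column-row property. In the commutative theory the two subjects are closely tied, since the column-row property implies Carleson's interpolation theorem. Augat, Jury and Pascoe \cite{AJP20} showed that the property fails in the row ball. We show that Carleson's theorem is nevertheless true there, and we identify the cause of the failure. The rest of this section sets up the two problems and states the results.

\subsection{Interpolating sequences in the row ball}
Fix $1\le d\le\infty$, and write $\cM_n$ for the $n\times n$ matrices. The {\em row ball} $\cB^d$ is the union of the sets $\cB^d_n$ of $d$-tuples $X=(X_i)$ in $\cM_n$ with $\|\sum X_iX_i^*\|<1$. The {\em Fock space} $\cF$ consists of the power series $h=\sum_w \hat h(w)x^w$ in $d$ noncommuting variables with $\|h\|_2^2=\sum|\hat h(w)|^2<\infty$. The series which act boundedly on $\cF$ by left multiplication form the {\em free semigroup algebra} $\cL_d$. Evaluation identifies $\cL_d$ with the algebra $H^\infty(\cB^d)$ of bounded nc functions \cite{Pop06,SSS18}.

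For $X\in\cB^d_n$ and $Y\in\cM_n$, put
\begin{align*}
\|Y\|_{\NP X}&=\inf\{\|f\|: f\in\cL_d,\ f(X)=Y\},\\
\|Y\|_{2,X}&=\inf\{\|h\|_2: h\in\cF,\ h(X)=Y\}.
\end{align*}
These are finite when $Y$ lies in the unital algebra generated by $X$. Both can then be computed from the elementary Pick matrix $P_X=\sum_w\vecc(X^w)\vecc(X^w)^*$, for which \cite{AJP20} gives a closed form. The formula for the first norm is in \cite[Section 3]{AJP20}. The second is $\|P_X^{\dagger/2}\vecc Y\|$, where $P_X^{\dagger/2}$ is the pseudoinverse of $P_X^{1/2}$.

Let $(X^j)$ be a sequence in $\cB^d$, with no restriction on the sizes. It is {\bf interpolating} if, whenever $\sup_j\|Y^j\|_{\NP{X^j}}<\infty$, some $f\in\cL_d$ satisfies $f(X^j)=Y^j$ for all $j$. It is {\bf weakly separated} if there is a constant $B$ with
\begin{equation}\label{eq:WS}
\|0\oplus I\|_{\NP{X^j\oplus X^k}}\le B\qquad(j\ne k),
\end{equation}
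and it satisfies the {\bf Carleson condition} if there is a constant $D$ with
\begin{equation}\label{eq:CM}
\sum_j\|h(X^j)\|_{2,X^j}^2\le D\|h\|_2^2\qquad(h\in\cF).
\end{equation}
For points $z_j$ of the unit disk, \eqref{eq:WS} is separation in the hyperbolic metric, and \eqref{eq:CM} says that $\sum(1-|z_j|^2)\delta_{z_j}$ is a Carleson measure. Carleson's theorem \cite{Car58,Car62} states that these two conditions characterize interpolation.

Aleman, Hartz, McCarthy and Richter \cite{AHMR19} extended the theorem to all complete Pick spaces, which in our setting is the case of points of size one. Their proof uses the solution of the Feichtinger conjecture \cite{MSS15}. A second proof uses the column-row property, established by Hartz \cite{Har23}. Dayan proved the theorem for $d=1$ and matrices of any size \cite{Daya}. For general $d$ he showed that interpolation is equivalent to a Riesz system condition, and asked whether \eqref{eq:WS} and \eqref{eq:CM} suffice \cite[Question 4]{Dayb}. Neither commutative proof is available here: the Feichtinger property fails for model spaces of unbounded dimension \cite{Daya}, and the column-row property fails for $\cL_d$ when $d\ge2$. The answer is still yes.

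\begin{theorem}\label{thm:carleson}
A sequence in $\cB^d$ is interpolating if and only if it is weakly separated and satisfies the Carleson condition.
\end{theorem}

The norm of the interpolating function is controlled by $B$ and $D$, independently of $d$ and of the sizes. In fact the points may be replaced by arbitrary weak-$*$ closed two-sided ideals (Theorem~\ref{thm:ideals}).

\subsection{The column-row property in quotients of $\cL_d$}
For an operator algebra $\cA$, let $C_n(\cA)$ be the best constant in the inequality
\[
\Big\|\sum_{i=1}^n a_ia_i^*\Big\|^{1/2}\le C_n(\cA)\Big\|\sum_{i=1}^n a_i^*a_i\Big\|^{1/2}\qquad(a_i\in\cA).
\]
Always $C_n(\cA)\le\sqrt n$. The algebra has the {\bf column-row property} if $C(\cA)=\sup_nC_n(\cA)$ is finite.

Throughout, an {\em ideal} is a weak-$*$ closed two-sided ideal $I\subset\cL_d$. The quotient $\cL_d/I$ acts completely isometrically on $\cK_I=\cF\ominus I$. These quotients include the multiplier algebras of separable complete Pick spaces and the algebras of bounded nc functions on subvarieties of the row ball \cite{DP98b,SSS18}. Two extreme cases are understood. Hartz \cite{Har23} proved that $C(\cA)=1$ for the multiplier algebra of a complete Pick space, while $C_n(\cL_d)=\sqrt n$ for $d\geq 2$ by \cite[Theorem 1.1]{AJP20}. The latter is proved by finding almost isometric copies of $\cM_n$ near the boundary of the ball. Our second theorem says that every failure arises in this way. It is similar in form to the Maurey--Pisier theorem \cite{MP76}.

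\begin{theorem}\label{thm:dichotomy}
For $\cA=\cL_d/I$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\cA$ fails the column-row property.
\item $C_n(\cA)=\sqrt n$ for every $n$.
\item For every $n$ and $\ep>0$ there is an isometry $J:\C^n\to\cK_I$ such that for each contraction $Y\in\cM_n$, some contraction $a\in\cA$ satisfies $\|aJ-JY\|<\ep$.
\end{enumerate}
\end{theorem}

The proof is quantitative. It shows that, at the cost of a constant, the commutative law in Hartz's theorem can be replaced by any identity at all.

\begin{theorem}\label{thm:PI}
If $\cA=\cL_d/I$ satisfies a nonzero polynomial identity of degree $m$, then $C(\cA)\le Am^{11}$, where $A$ is an absolute constant.
\end{theorem}

In particular the column-row property holds at each finite level of the row ball, uniformly in $d$ (Corollary~\ref{cor:level}). We do not recover Hartz's constant $1$, and we have not tried to optimize the exponent.

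\subsection{Readers' guide}
Section~\ref{sec:prelim} collects known facts and constructs an analytic substitute for support projections. Section~\ref{sec:levels} contains the main tool, the level decomposition. In Section~\ref{sec:rows} we use it to prove the one column-to-row implication that interpolation needs, and we give a substitute for Blaschke products. Theorem~\ref{thm:carleson} is proved in Section~\ref{sec:carleson}.

Section~\ref{sec:random}, which depends only on Sections~\ref{sec:prelim} and~\ref{sec:levels}, builds matrix algebras out of a column with large row norm. Theorems~\ref{thm:dichotomy} and~\ref{thm:PI} are proved in Section~\ref{sec:CR}. Section~\ref{sec:examples} has examples and a question.

\section{Preliminaries. Modules and approximate projections}\label{sec:prelim}

Let $L_i$ and $R_i$ be left and right multiplication by $x_i$ on $\cF$. The algebra $\cL_d$ is the commutant of the $R_i$, and also the weak-$*$ closure of the polynomials. On bounded sets, weak-$*$ convergence is convergence of coefficients. The constant term $f\mapsto f(0)=\ip{f1}{1}$ is multiplicative. We write $\Pi_\cK$ for the orthogonal projection onto a subspace $\cK$.

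We use two standard results. The first is from \cite{DP98a,DP98b} (see also \cite{AP00}). The second is a case of Popescu's commutant lifting theorem \cite{Pop89}.

\begin{theorem}\label{thm:known}
\begin{enumerate}[\rm(a)]
\item Let $I$ be an ideal. Then $\cK_I$ is invariant under all $L_i^*$ and $R_i^*$, and $f\in\cL_d$ belongs to $I$ if and only if $f\perp\cK_I$. Compression to $\cK_I$ is a completely isometric representation of $\cL_d/I$.
\item Let $\cK\subset\cF^N$ be invariant under all $R_i^*$, and let $T:\cF\to\cK$ be bounded with $TR_i=\Pi_\cK R_iT$ for all $i$. Then $T=\Pi_\cK G$ for a column $G$ over $\cL_d$ with $\|G\|=\|T\|$.
\end{enumerate}
\end{theorem}

\begin{definition}
A {\bf module} is a space $\cH=\mathcal N_1\ominus\mathcal N_2$, where $\mathcal N_2\subset\mathcal N_1$ are closed $\cL_d$-invariant subspaces of $\cF\otimes\ell^2$.
\end{definition}

Compression to $\cH$ is a unital, completely contractive, weak-$*$ continuous representation of $\cL_d$. For $y\in\cH$, the symbols $fy$ and $f^*y$ always refer to this representation. Finite direct sums of modules, and closed invariant subspaces of modules, are again modules.

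The algebra $\cL_d$ has no nontrivial projections. Their role will be played by the weak-$*$ compact sets
\[
\cE_N=\{W\in\cM_N(\cL_d):\|1-2W\|\le1\},\qquad\cE=\cE_1.
\]
If $W\in\cE_N$, then $\|W\|\le1$, $1-W\in\cE_N$, and the diagonal entries of $W$ lie in $\cE$. Expanding the defining inequality in a module $\cH$ gives
\begin{equation}\label{eq:E}
\max\{\|Wy\|^2,\|W^*y\|^2\}\le\re\ip{Wy}{y}\qquad(y\in\cH^N).
\end{equation}
In particular $\|p\|_2^2\le\re p(0)$ for $p\in\cE$, and $(p,1-p)$ is contractive both as a row and as a column. If $V\in\cM_N(\cL_d)$ has $\re V\ge0$ and $\tau>0$, then $V(\tau+V)^{-1}\in\cE_N$.

\begin{lemma}\label{lem:support}
Let $\tau>0$. To each row $F=[f_1\ \cdots\ f_N]$ over $\cL_d$ one can assign $W\in\cE_N$, continuously from the norm of $\cF^N$ to the weak-$*$ topology, so that
\begin{enumerate}[\rm(a)]
\item $0\le W_{kk}(0)\le\|f_k\|_2^2/\tau$ for each $k$;
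\item for every vector $y$ in every module, both $(1-W)F^*y$ and $(1-W)^*F^*y$ have norm at most $\sqrt\tau\,\|y\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define a matrix of formal power series by
\[
V_{kl}=\ip{f_l}{f_k}+2\sum_{w\neq\varnothing}\ip{f_l}{f_kx^w}\,x^w .
\]
The matrix $V(0)$ is positive semidefinite, so $W=V(\tau+V)^{-1}$ is defined as a formal series. Its coefficients depend continuously on $F\in\cF^N$. Part (a) follows from $0\le W(0)\le V(0)/\tau$.

Suppose that $F$ is a polynomial. Then so is $V$, and the relations $L_i^*L_j=\delta_{ij}$ give $\re V=F^*F$ on $\cF^N$. Thus $W\in\cE_N$, and $\|Fz\|^2\le\re\ip{Vz}{z}$ in any module. Put $z=(\tau+V)^{-1}F^*y$ and $a=\re\ip{z}{F^*y}$. Then
\[
\|Fz\|^2\le\re\ip{z}{(\tau+V)z}=a\le\|Fz\|\,\|y\|,
\]
so $a\le\|y\|^2$. Since $\re\ip{(1-W)F^*y}{F^*y}=\tau a$, part (b) follows from \eqref{eq:E}.

A general $F$ is the limit of a net of polynomial rows $F_\alpha$ in the ultrastrong-$*$ topology, since this topology has the same closed convex sets as the weak-$*$ topology. Then $F_\alpha\to F$ in $\cF^N$, so $W\in\cE_N$ and $W_\alpha\to W$ weak-$*$. Also $F_\alpha^*y\to F^*y$ in norm, so (b) passes to the limit.
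\end{proof}

\section{The level decomposition}\label{sec:levels}

Part (a) of Lemma~\ref{lem:support} controls $W$ only at the origin. The following definition singles out the vectors for which that is enough.

\begin{definition}
A vector $\eta$ in a module is {\bf $\tau$-bounded} if
\[
\re\ip{p\eta}{\eta}\le\tau\re p(0)\qquad\text{for all }p\in\cE .
\]
\end{definition}

In the Hardy space of the disk this means that $|\eta|^2\le\tau$ on the circle. By \eqref{eq:E}, a $\tau$-bounded vector satisfies
\begin{equation}\label{eq:bounded}
\max\{\|p\eta\|^2,\|p^*\eta\|^2\}\le\tau\re p(0)\qquad(p\in\cE).
\end{equation}
Taking $p=1$ gives $\|\eta\|^2\le\tau$.

We will cut an arbitrary vector into pieces which behave like its restrictions to the sets where its modulus is about $2^k$. The result is in the spirit of Bourgain's analytic partitions of unity \cite{Bou84}, and the successive truncations recall Cuculescu's construction \cite{Cuc71}. Since there are no boundary values to work with, the truncations are found by an extremal problem.

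\begin{lemma}\label{lem:cut}
Let $\eta$ be a vector in a module and $\tau>0$. There is a contraction $o\in\cL_d$ with $o(0)>0$ such that $o^*\eta$ is $\tau$-bounded and
\[
2\tau(1-o(0))\le\|\eta\|^2-\|o^*\eta\|^2 .
\]
\end{lemma}

\begin{proof}
The function $\Theta(o)=\|o^*\eta\|^2-2\tau\log|o(0)|$ is weak-$*$ lower semicontinuous on the unit ball of $\cL_d$. Let $o$ minimize it, and multiply by a unimodular scalar so that $o(0)>0$. The stated inequality follows from $\Theta(o)\le\Theta(1)$ and $1-o(0)\le-\log o(0)$. If $p\in\cE$ and $0\le t\le2$, then $1-tp$ is a contraction. Hence
\[
0\le\frac{d}{dt}\Big|_{t=0^+}\Theta\big(o(1-tp)\big)=-2\re\ip{p\,o^*\eta}{o^*\eta}+2\tau\re p(0).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:levels}
Let $\zeta\ne0$ be a vector in a module $\cH$. There are $\gamma_k\in\cL_d$ and $\mu_k\ge0$, indexed by a finite interval of integers, such that $\sum\mu_k\le\|\zeta\|^2$ and the vectors $\zeta_k=\gamma_k^*\zeta$ have the following properties.
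\begin{enumerate}[\rm(a)]
\item $\zeta_k$ is $9\cdot4^k$-bounded, $\|\zeta_k\|^2\le4\mu_k$, and $\|\gamma_k\|_2^2\le4^{-k}\mu_k$.
\item For each $t>0$ there are $p_k\in\cE$ with
\[
0\le p_k(0)\le\frac{4^{-k}\mu_k}{2t},\qquad\|\zeta_k-p_k^*\zeta_k\|^2\le2t\mu_k .
\]
\item If $Q$ is an orthogonal projection on $\cH$ commuting with the action of $\cL_d$, then
\[
\|Q\zeta\|\le2\Big(\sum_k\|Q\zeta_k\|^2\Big)^{1/2}+\tfrac35\|\zeta\| .
\]
In particular $\sum\|\zeta_k\|^2\ge\|\zeta\|^2/25$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:cut} to $\zeta$ with $\tau=4^K$, obtaining $o_K$ and $\eta_K=o_K^*\zeta$. As $K\to\infty$ we have $\|1-o_K\|_2^2\le2(1-o_K(0))\to0$. So $o_K\to1$ weak-$*$, and $\|\zeta-\eta_K\|^2\le2\re\ip{(1-o_K)\zeta}{\zeta}\to0$. Fix a positive integer $K$ with
\begin{equation}\label{eq:K}
\|\zeta-\eta_K\|+2^{-K}\le\|\zeta\|/10 .
\end{equation}
For $k=K-1,K-2,\dots,-K-1$ in turn, apply the lemma to $\eta_{k+1}$ with $\tau=4^k$. This gives a contraction $o_k$ and a $4^k$-bounded vector $\eta_k=o_k^*\eta_{k+1}$. For these $k$ put
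\[
\mu_k=\|\eta_{k+1}\|^2-\|\eta_k\|^2,\qquad a_k=1-o_k,\qquad\gamma_k=o_Ko_{K-1}\cdots o_{k+1}a_k .
\]
Then $\sum\mu_k\le\|\zeta\|^2$, and
\[
\tfrac12a_k\in\cE,\qquad0\le a_k(0)\le\tfrac12\,4^{-k}\mu_k,\qquad\zeta_k=a_k^*\eta_{k+1}=\eta_{k+1}-\eta_k .
\]

(a) For $p\in\cE$ the map $y\mapsto(\re\ip{py}{y})^{1/2}$ is a seminorm, so $\zeta_k$ is $(2^{k+1}+2^k)^2$-bounded. By \eqref{eq:bounded}, $\|\zeta_k\|^2\le2\cdot4^{k+1}a_k(0)\le4\mu_k$. Also $\|\gamma_k\|_2^2\le\|a_k\|_2^2\le2a_k(0)$.

(b) Let $p_k=a_k(t+a_k)^{-1}$. Then $p_k\in\cE$ and $0\le p_k(0)\le a_k(0)/t$. From $a_k(1-p_k)=tp_k$ we get $\zeta_k-p_k^*\zeta_k=tp_k^*\eta_{k+1}$. By \eqref{eq:bounded}, the squared norm of this vector is at most $t^24^{k+1}p_k(0)\le2t\mu_k$.

(c) On $\cH$ let $\Delta_k=(1-o_ko_k^*)^{1/2}$. This is a contraction which commutes with $Q$, and $\Delta_k^2\le2\re a_k$. For $-K\le k<K$ we therefore have
\[
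\|\Delta_k\eta_{k-1}\|^2\le2\cdot4^{k-1}a_k(0)\le\mu_k/4 .
\]
Since $\eta_{k+1}=\zeta_k+\zeta_{k-1}+\eta_{k-1}$, it follows that
\[
\big(\|Q\eta_{k+1}\|^2-\|Q\eta_k\|^2\big)^{1/2}=\|\Delta_kQ\eta_{k+1}\|\le\|Q\zeta_k\|+\|Q\zeta_{k-1}\|+\tfrac12\sqrt{\mu_k}.
\]
Take $\ell^2$ norms in $k$. The left side telescopes, and we obtain
\[
\big(\|Q\eta_K\|^2-\|Q\eta_{-K}\|^2\big)^{1/2}\le2\Big(\sum_k\|Q\zeta_k\|^2\Big)^{1/2}+\tfrac12\|\zeta\| .
\]
Now use $\|\eta_{-K}\|\le2^{-K}$ and \eqref{eq:K}.
\end{proof}

\section{Columns, rows and symmetrized products}\label{sec:rows}

A bounded column over $\cL_d$ need not be a bounded row. We show that if its entries are congruent to $1$ modulo given ideals, then some bounded row satisfies the same congruences. We begin with the dual statement. Put $A_0=3\cdot10^4$.

\begin{proposition}\label{prop:bessel}
Let $\cY_1,\dots,\cY_N$ be closed invariant subspaces of a module $\cH$. Let $G=(g_j)_{j=1}^N$ be a column over $\cL_d$ such that $g_j$ acts as the identity on $\cY_j$. Then
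\[
\Big(\sum_j\|\Pi_{\cY_j}y\|^2\Big)^{1/2}\le A_0\|G\|\,\|y\|\qquad(y\in\cH).
\]
\end{proposition}

\begin{proof}
Let $\cY$ be the external direct sum of the modules $\cY_j$, and define $T:\cH\to\cY$ by $Ty=(\Pi_{\cY_j}y)_j$. By invariance, $Tf^*=f^*T$ for $f\in\cL_d$. Fix a unit vector $y$ with $Ty\ne0$, and put $\beta=\|Ty\|/2$. Apply Theorem~\ref{thm:levels}, with $t=1/400$, to
\[
\zeta=\beta y\oplus Ty\in\cH\oplus\cY .
\]
Then $\zeta_k=\beta y_k\oplus Ty_k$ with $y_k=\gamma_k^*y$, and $y_k$ is $9\cdot4^k\beta^{-2}$-bounded. Part (c), with $Q$ the projection onto $\cY$, gives
\begin{equation}\label{eq:lower}
\Big(\sum_k\|Ty_k\|^2\Big)^{1/2}\ge\frac12\Big(\frac2{\sqrt5}-\frac35\Big)\|\zeta\|\ge\frac{\|\zeta\|}7 .
\end{equation}

Write $h_{jk}=\Pi_{\cY_j}y_k$. Let $q_{jk}\in\cE$ be given by Lemma~\ref{lem:support} for the single function $g_jp_k$ and $\tau=t$. In the module $\cY_j$ we have $(g_jp_k)^*h_{jk}=p_k^*h_{jk}$, and so $\|(1-q_{jk})^*p_k^*h_{jk}\|\le\sqrt t\,\|h_{jk}\|$. Still in $\cY_j$,
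\[
h_{jk}=q_{jk}^*h_{jk}+(1-q_{jk})^*p_k^*h_{jk}+(1-q_{jk})^*(h_{jk}-p_k^*h_{jk}).
\]
The first term on the right is the projection of $q_{jk}^*y_k$ onto $\cY_j$. Therefore
\begin{equation}\label{eq:three}
(1-\sqrt t)\|h_{jk}\|\le\|q_{jk}^*y_k\|+\|h_{jk}-p_k^*h_{jk}\| .
\end{equation}
By Theorem~\ref{thm:levels}(b), $\sum_j\|h_{jk}-p_k^*h_{jk}\|^2\le2t\mu_k$. By \eqref{eq:bounded} and Lemma~\ref{lem:support}(a),
\[
\sum_j\|q_{jk}^*y_k\|^2\le\frac{9\cdot4^k}{\beta^2t}\sum_j\|g_jp_k\|_2^2\le\frac{9\cdot4^k}{\beta^2t}\|G\|^2p_k(0)\le\frac{9\|G\|^2}{2\beta^2t^2}\,\mu_k .
\]
Taking $\ell^2$ norms in $(j,k)$ in \eqref{eq:three}, and using \eqref{eq:lower}, we get
\[
\frac{1-\sqrt t}7\le\frac{3\|G\|}{\sqrt2\,\beta t}+\sqrt{2t}.
\]
With $t=1/400$ this yields $\|Ty\|=2\beta\le A_0\|G\|$.
\end{proof}

\begin{corollary}\label{cor:row}
Let $I_1,\dots,I_N$ be ideals, and let $G=(g_j)$ be a column with $g_j\in1+I_j$. Then there is a row $[r_1\ \cdots\ r_N]$ of norm at most $A_0\|G\|$ with $r_j\in1+I_j$.
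\end{corollary}

\begin{proof}
The rows $[f_1\ \cdots\ f_N]$ with $f_j\in I_j$ form a weak-$*$ closed subspace of $B(\cF^N,\cF)$. We must estimate its distance from $[1\ \cdots\ 1]$, a distance which is attained by compactness. Let $\phi$ be a weak-$*$ continuous functional of norm one on $B(\cF^N,\cF)$ which annihilates the subspace. We can write
\[
\phi([f_1\ \cdots\ f_N])=\sum_j\ip{f_jh_j}{y},\qquad h_j,y\in\cF\otimes\ell^2,\quad\sum_j\|h_j\|^2=\|y\|^2=1 .
\]
Let $\cH$ be the closure of $\{a^*y:a\in\cL_d\}$. This is a module. Put
\[
\cY_j=\{h\in\cH:fh=0\text{ for all }f\in I_j\}.
\]
Then $\cY_j$ is invariant, because $I_j$ is a right ideal, and $g_j$ acts on it as the identity. Because $I_j$ is a left ideal, for $f\in I_j$ and $a\in\cL_d$ we have $\ip{f\,\Pi_\cH h_j}{a^*y}=\ip{afh_j}{y}=0$. Thus $\Pi_\cH h_j\in\cY_j$, and Proposition~\ref{prop:bessel} gives
\[
|\phi([1\ \cdots\ 1])|=\Big|\sum_j\ip{\Pi_\cH h_j}{\Pi_{\cY_j}y}\Big|\le A_0\|G\| .
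\]
The Hahn--Banach theorem finishes the proof.
\end{proof}

We also need to multiply many noncommuting factors without losing control of the norm. This becomes possible after averaging over their order. The proof combines polarization with the color-coding trick of Alon, Yuster and Zwick \cite{AYZ95}.

\begin{lemma}\label{lem:product}
Let $u_1,\dots,u_N$ be elements of a unital Banach algebra such that $\|\sum\ep_ku_k\|\le b$ whenever all $|\ep_k|=1$. Then
\[
\Big\|\frac1{N!}\sum_{\sigma\in S_N}(1-u_{\sigma(1)})\cdots(1-u_{\sigma(N)})\Big\|\le\exp(3b).
\]
\end{lemma}

\begin{proof}
The average equals $1+\sum_{r=1}^N(-1)^rs_r/r!$, where $s_r$ is the sum of $u_{k_1}\cdots u_{k_r}$ over all $r$-tuples of distinct indices. Fix $r$. Let $\chi:\{1,\dots,N\}\to\{1,\dots,r\}$ be a uniformly random map, and let $z_1,\dots,z_r$ be uniform on the circle, all independent. The expectation of $\bar z_1\cdots\bar z_r\,z_{\chi(k_1)}\cdots z_{\chi(k_r)}$ is the probability that $\chi(k_1),\dots,\chi(k_r)$ are distinct. This is $r!/r^r$ if the $k_i$ are distinct, and $0$ otherwise. Hence
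\[
s_r=\frac{r^r}{r!}\,\E\Big[\bar z_1\cdots\bar z_r\Big(\sum_kz_{\chi(k)}u_k\Big)^r\Big],
\]
and so $\|s_r\|\le(3b)^r$.
\end{proof}

\section{Proof of Theorem \ref{thm:carleson}}\label{sec:carleson}

We prove a more general statement.

\begin{theorem}\label{thm:ideals}
For a sequence of ideals $I_j\subset\cL_d$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item For every bounded sequence $(\phi_j)$ in $\cL_d$ there is $f\in\cL_d$ with $f-\phi_j\in I_j$ for all $j$.
\item There are constants $B$ and $D$ such that $\sum_j\|\Pi_{\cK_{I_j}}h\|^2\le D\|h\|_2^2$ for all $h\in\cF$, and for $j\ne k$ there is $b_{jk}\in I_j\cap(1+I_k)$ with $\|b_{jk}\|\le B$.
\end{enumerate}
When {\rm(ii)} holds, one can take $\|f\|\le A_0D\exp(3A_0BD)\sup_j\|\phi_j\|$.
\end{theorem}

\begin{proof}
Assume (i). By the open mapping theorem there is $\kappa$ such that one can always take $\|f\|\le\kappa\sup\|\phi_j\|$. This provides the $b_{jk}$. Take finitely many $y_j\in\cK_{I_j}$, and let $f$ interpolate constants $\ep_j=\pm1$. Then $f^*\sum\ep_jy_j=\sum y_j$. Averaging over the signs gives $\|\sum y_j\|^2\le\kappa^2\sum\|y_j\|^2$. By duality, (ii) holds with $D=\kappa^2$.

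Assume (ii). By weak-$*$ compactness it suffices to treat $I_1,\dots,I_N$, with the stated bound. The map $h\mapsto(\Pi_{\cK_{I_j}}h)_j$ has norm at most $\sqrt D$, and it satisfies the hypothesis of Theorem~\ref{thm:known}(b) with $\cK=\bigoplus\cK_{I_j}$. So it lifts to a column $(g_j)$ of norm at most $\sqrt D$. Applying both to $h=1$ shows that $g_j-1\perp\cK_{I_j}$, that is, $g_j\in1+I_j$. Let $r_j\in1+I_j$ be given by Corollary~\ref{cor:row}. Factoring into a row, a diagonal matrix and a column, we see that
\begin{equation}\label{eq:sandwich}
\Big\|\sum_jr_j\psi_jg_j\Big\|\le A_0D\max_j\|\psi_j\|\qquad(\psi_j\in\cL_d).
\end{equation}

Fix $j$. For $k\ne j$ let $u_k=r_kb_{jk}g_k$, so that $u_k\in I_j$ and $1-u_k\in I_k$. Let $f_j$ be the average, over all orderings, of the product of the factors $1-u_k$ with $k\ne j$. Then $f_j\in1+I_j$, and $f_j\in I_k$ for all $k\ne j$. By \eqref{eq:sandwich} and Lemma~\ref{lem:product}, $\|f_j\|\le\exp(3A_0BD)$.

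We finish as in the commutative case \cite{AHMR19,Har23}, by setting
\begin{equation}\label{eq:solution}
f=\sum_jr_j\,\phi_jf_j\,g_j .
\end{equation}
Then $f-\phi_j\in I_j$ for each $j$, and \eqref{eq:sandwich} gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:carleson}]
Let $I_j=\{f\in\cL_d:f(X^j)=0\}$. Evaluation at $X^j$ is a bounded map of finite rank on $\cF$, and $\cL_d$ is dense in $\cF$. Hence $I_j$ is an ideal, and it is dense in the kernel of this map. It follows that $\|h(X^j)\|_{2,X^j}=\|\Pi_{\cK_{I_j}}h\|$. Conditions \eqref{eq:WS} and \eqref{eq:CM} are therefore equivalent to Theorem~\ref{thm:ideals}(ii), while (i) says that the sequence is interpolating.
\end{proof}

\section{Random matrix algebras}\label{sec:random}

We now show that a contractive column with large row norm produces approximate copies of the unitary groups. We write $\lesssim$ for an inequality with an absolute constant, and $\|\xi\|_{L^2}=(\E\|\xi\|^2)^{1/2}$ for a random vector $\xi$.

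\begin{proposition}\label{prop:random}
Let $(f_i)_{i=1}^N$ be a contractive column over $\cL_d$, let $y$ be a unit vector in a module $\cH$, and suppose that $\lambda=\sum\|f_i^*y\|^2\ge2$. Put $\delta=(\lambda^{-1}\log\lambda)^{1/4}$. For each $n$ there are a random linear map $\Xi:\C^n\to\cH$ and, for every unitary $U\in\cM_n$, a random contraction $f_U\in\cL_d$, such that
\[
\|\Xi v\|_{L^2}=|v|,\qquad\|f_U\Xi v-\Xi Uv\|_{L^2}\lesssim n\delta\,|v|\qquad(v\in\C^n).
\]
\end{proposition}

\begin{proof}
{\em Step 1: sparse levels.} Let $L=\lceil2\log_2\lambda\rceil$ and $t=2^{-L}\le\lambda^{-2}$. Apply Theorem~\ref{thm:levels}, with this $t$, to $\zeta=(f_i^*y)_i\in\cH^N$. The components of $\zeta_k$ are $\zeta_{ki}=(f_i\gamma_k)^*y$. We have $\sum\|\zeta_k\|^2\ge\lambda/25\ge\frac1{50}(\sum\mu_k+\lambda)$. So for the set $\Lambda$ of indices in some residue class modulo $L$,
\begin{equation}\label{eq:sigma}
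\sigma:=\sum_{k\in\Lambda}\|\zeta_k\|^2\ge\frac1{50}\Big(\sum_{k\in\Lambda}\mu_k+\frac\lambda L\Big).
\end{equation}
From now on $k$ and $l$ range over $\Lambda$.

{\em Step 2: separating the levels.} Define finite products
\[
\phi_l=p_l(1-p_{l+L})(1-p_{l+2L})\cdots,\qquad\psi_l=\cdots(1-p_{l+2L})(1-p_{l+L})p_l .
\]
Each pair $(p_k,1-p_k)$ is a contractive column and a contractive row. By iteration, the column $\Phi=(\phi_l)$ and the row $\Psi=[\psi_l]$ are contractions.

For contractions $T_i$ one has $\|T_1\cdots T_r\eta-\eta\|\le\sum\|T_i\eta-\eta\|$. Thus $\phi_l\zeta_l$ and $\psi_l\zeta_l$ are both within distance
\[
\rho_l=\|(1-p_l)\zeta_l\|+\sum_{k>l}\|p_k\zeta_l\|
\]
of $\zeta_l$. By \eqref{eq:E}, \eqref{eq:bounded} and Theorem~\ref{thm:levels},
\[
\|(1-p_l)\zeta_l\|^2\le\re\ip{\zeta_l}{(1-p_l)^*\zeta_l}\le4\sqrt t\,\mu_l,\qquad\|p_k\zeta_l\|\le3\cdot2^{l-k}\sqrt{\mu_k/t}.
\]
Here $k-l$ is a positive multiple of $L$, and $\sum_{j\ge1}2^{-jL}\le2t$. Young's convolution inequality and \eqref{eq:sigma} give
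\[
\Big(\sum_l\rho_l^2\Big)^{1/2}\le(2t^{1/4}+6t^{1/2})\sqrt{50\sigma}\lesssim\sqrt{\sigma/\lambda}.
\]
Let $\iota_l$ denote inclusion as the $l$th coordinate of a direct sum indexed by $\Lambda$. Since $\Phi$ is a contraction,
\[
\|\Phi\zeta_l-\iota_l\zeta_l\|^2\le2\|\zeta_l\|^2-2\re\ip{\phi_l\zeta_l}{\zeta_l}\le2\rho_l\|\zeta_l\| .
\]
By the Cauchy--Schwarz inequality we conclude that
\begin{equation}\label{eq:separate}
\sum_l\|\Phi\zeta_l-\iota_l\zeta_l\|^2+\sum_l\|\psi_l\zeta_l-\zeta_l\|^2\lesssim\lambda^{-1/2}\sigma\lesssim\delta^2\sigma .
\end{equation}

{\em Step 3: random reflections.} For a scalar array $g=(g_{ki})$ define
\[
\xi_g=\sum_{k,i}g_{ki}\zeta_{ki}\in\cH,\qquad\hat\xi_g=\sum_{k,i}g_{ki}\,\iota_k\zeta_{ki}\in\cH^\Lambda .
\]
Then $\hat\xi_g=F_g^*y$, where $F_g$ is the row whose $k$th entry is $\sum_i\bar g_{ki}f_i\gamma_k$. Let $W_g$ be given by Lemma~\ref{lem:support} for $F_g$ and $\tau=\sqrt\sigma$. Put
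\[
s_g=\Psi(1-2W_g)\Phi ,
\]
a contraction in $\cL_d$. It depends weak-$*$ continuously on $g$, and $\cH$ is separable, so all the vectors below are measurable.

Let $g$ and $g'$ be independent standard complex Gaussian arrays. Then $\|\xi_g\|_{L^2}=\sqrt\sigma$, and \eqref{eq:separate} says that
\[
\|\Phi\xi_g-\hat\xi_g\|_{L^2}+\|\Psi\hat\xi_g-\xi_g\|_{L^2}\lesssim\delta\sqrt\sigma .
\]
Lemma~\ref{lem:support}(b) gives $\|(1-W_g)\hat\xi_g\|^2\le\sqrt\sigma$. On the other hand, use \eqref{eq:E}, integrate first in $g'$, and apply Theorem~\ref{thm:levels}(a) and Lemma~\ref{lem:support}(a). The result is
\begin{align*}
\E\|W_g\hat\xi_{g'}\|^2&\le\E\sum_k\re\ip{(W_g)_{kk}\zeta_k}{\zeta_k}\le\sum_k\frac{9\cdot4^k}{\sqrt\sigma}\sum_i\|f_i\gamma_k\|_2^2\\
&\le\sum_k\frac{9\cdot4^k}{\sqrt\sigma}\|\gamma_k\|_2^2\le450\sqrt\sigma .
\end{align*}
This is the only place where we use that $(f_i)$ is a contractive column. By \eqref{eq:sigma}, $\sigma^{-1/4}\lesssim\delta$. Combining the last three estimates, we obtain
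\begin{equation}\label{eq:reflect}
\|s_g\xi_g+\xi_g\|_{L^2}+\|s_g\xi_{g'}-\xi_{g'}\|_{L^2}\lesssim\delta\sqrt\sigma .
\end{equation}

{\em Step 4: unitaries.} Let $\Gamma$ be a matrix of independent standard complex Gaussians, mapping $\C^n$ to the space of arrays. Put $\Xi v=\sigma^{-1/2}\xi_{\Gamma v}$, so that $\|\Xi v\|_{L^2}=|v|$.

Suppose first that $U$ multiplies a unit vector $\theta$ by a unimodular number $\omega$ and fixes $\theta^\perp$. There is a function $q$, analytic near the closed unit disk and bounded by $1$ on it, such that
\[
q(1)=1,\qquad q(-1)=\omega,\qquad|q(z)-q(\pm1)|\le\sqrt2\,|z\mp1|\quad(|z|\le1).
\]
For $\omega=1$ take $q=1$. Otherwise take a unimodular multiple of $(z-ir)/(1+irz)$, where $-1<r<1$ and $\omega=-\exp(4i\arctan r)$. Its two difference quotients are bounded by $(1+|r|)/\sqrt{1+r^2}$.

Put $s=s_{\Gamma\theta}$ and $f_U=q(s)$. By von Neumann's inequality, $f_U$ is a contraction and $\|(f_U-q(\pm1))\eta\|\le\sqrt2\,\|(s\mp1)\eta\|$ for $\eta\in\cH$. If $\theta'\perp\theta$ is a unit vector, then $\Gamma\theta$ and $\Gamma\theta'$ are independent standard Gaussian arrays. Splitting $v$ into components along $\theta$ and $\theta^\perp$, we get $\|f_U\Xi v-\Xi Uv\|_{L^2}\lesssim\delta|v|$ from \eqref{eq:reflect}.

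By the spectral theorem, any unitary is a product $U_1\cdots U_n$ of unitaries of this form. Take $f_U=f_{U_1}\cdots f_{U_n}$. All the factors are contractions, so the errors add.
\end{proof}

\section{Proofs of Theorems \ref{thm:dichotomy} and \ref{thm:PI}}\label{sec:CR}

Let $\cA=\cL_d/I$. By Theorem~\ref{thm:known}(a), $C(\cA)^2$ is the supremum of the numbers $\lambda=\sum\|f_i^*y\|^2$, taken over finite contractive columns $(f_i)$ over $\cL_d$ and unit vectors $y\in\cK_I$. We apply Proposition~\ref{prop:random} with $\cH=\cK_I$.

As in the example of \cite{AJP20}, we use the clock and shift matrices. Given $n$, let $\omega=\exp(2\pi i/n)$, and define $M,S\in\cM_n$ by $Me_j=\omega^je_j$ and $Se_j=e_{j+1}$, with indices modulo $n$.

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
Clearly (ii) implies (i).

Assume (i), and fix $n$ and $\ep$. Let $\mathcal U$ be a finite $\ep/2$-net in the unitary group of $\cM_n$ which contains all the matrices $S^aM^b$. Let $\alpha>0$. Since $\lambda$ can be taken arbitrarily large, we can arrange that
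\[
\E\sum_{U\in\mathcal U}\|f_U\Xi-\Xi U\|_{HS}^2<\alpha^2=\frac{\alpha^2}n\,\E\|\Xi\|_{HS}^2 .
\]
Choose an outcome at which the sum on the left is less than $\alpha^2\|\Xi\|_{HS}^2/n$, and rescale so that $\|\Xi\|_{HS}^2=n$. Then $\|f_U\Xi-\Xi U\|<\alpha$ for $U\in\mathcal U$.

Let $H=\Xi^*\Xi$ and $\alpha'=2\alpha\sqrt n+\alpha^2$. Since $f_U$ is a contraction, $U^*HU\le H+\alpha'$. Averaging over the matrices $S^aM^b$ gives $1\le H+\alpha'$. As $H$ has trace $n$, this forces $\|H-1\|\le n\alpha'$. For small $\alpha$, the isometry $J=\Xi H^{-1/2}$ is therefore as close to $\Xi$ as we like, and (iii) holds for all unitary $Y$. Every contraction in $\cM_n$ is an average of two unitaries, so (iii) follows.

Assume (iii), and fix $n$. Let $z,a_0,\dots,a_{n-1}\in\cA$ be contractions corresponding to $M$ and to the matrix units $e_0e_j^*$. The polynomials $q_j(w)=\frac1n\sum_{k=0}^{n-1}(\bar\omega^jw)^k$ satisfy $q_j(\omega^j)=1$ and $\sum_j|q_j|^2\le1$ on the disk. By the matrix form of von Neumann's inequality, the elements $a_jq_j(z)$ form a contractive column. As $\ep\to0$, we have $\|a_jq_j(z)Je_j-Je_0\|\to0$. So the corresponding row maps $(Je_j)_j$, a vector of norm $\sqrt n$, to a vector whose norm tends to $n$. This proves (ii).
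\end{proof}

For Theorem~\ref{thm:PI} we use an approximate version of the classical staircase argument, which shows that large matrix algebras satisfy no identity of small degree \cite{Row80}.

\begin{proof}[Proof of Theorem \ref{thm:PI}]
Multilinearization does not increase the degree, so we may assume that the identity is multilinear of degree $m$. After relabeling the variables and scaling, it reads
\[
\sum_{\pi\in S_m}c_\pi\,t_{\pi(m)}\cdots t_{\pi(1)}=0,\qquad c_{\mathrm{id}}=1,\quad|c_\pi|\le1 .
\]
Take a column and a vector with $\lambda\ge2$, and apply Proposition~\ref{prop:random} with $n=m+1$. Put $r=\lceil n^2\log(2\,m!)\rceil$ and
\[
q_j=\Big(\frac{1+\bar\omega^jf_M}2\Big)^r\quad(0\le j\le m),\qquad t_j=q_jf_Sq_{j-1}\quad(1\le j\le m).
\]
These are random contractions. For $j\ne k$ and $|w|=1$,
\[
\Big|\frac{1+\bar\omega^jw}2\cdot\frac{1+\bar\omega^kw}2\Big|\le\frac{1+\cos(\pi/n)}2\le1-\frac1{n^2}.
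\]
Hence $\|q_jq_k\|\le1/(2\,m!)$, by von Neumann's inequality. Every ordering other than $t_m\cdots t_1$ has adjacent factors $t_jt_k$ with $k\ne j-1$, and so contains $q_{j-1}q_k$. The identity now shows that $t_m\cdots t_1$ has norm at most $1/2$ on $\cK_I$, at every outcome.

On the other hand, $t_m\cdots t_1$ is a product of $m(2r+1)$ contractions, each equal to $f_S$ or to some $(1+\bar\omega^jf_M)/2$. The same product formed with $S$ and $M$ maps $e_0$ to $e_m$. Adding the errors, we get
\[
\tfrac12\le\|t_m\cdots t_1\Xi e_0-\Xi e_m\|_{L^2}\lesssim m(2r+1)\,n\delta\lesssim\delta\,n^5\log n .
\]
Thus $\lambda/\log\lambda\lesssim n^{20}\log^4n$, which implies $\lambda\lesssim m^{22}$.
\end{proof}

\section{Examples and further remarks}\label{sec:examples}

\subsection{Points of bounded size}
By the Amitsur--Levitzki theorem \cite{Row80}, $\cM_n$ satisfies an identity of degree $2n$. Theorem~\ref{thm:PI} therefore has the following consequence.

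\begin{corollary}\label{cor:level}
Let $\Omega\subset\cB^d$ consist of points of size at most $n$, and let $I$ be the ideal of functions vanishing on $\Omega$. Then $C(\cL_d/I)\le A(2n)^{11}$. In particular, for every finite contractive column over $\cL_d$ there is a row of norm at most $A(2n)^{11}$ whose entries agree with those of the column on $\cB_n^d$.
\end{corollary}

When $\Omega=\cB^d_n$ and $d\ge2$, the example in \cite[Section 6]{AJP20} shows that the constant is at least $\sqrt n$. For $n=1$ this value is exact, by \cite{Har23}. We do not know whether it is exact for every $n$.

\subsection{Other identities}
A multilinear identity passes to weak-$*$ closures, since multiplication is separately continuous. It is therefore enough to check it on polynomials.
\begin{enumerate}
\item[a)] Let $I$ be generated by all $x_ix_j+x_jx_i$, so that $\cK_I$ is the antisymmetric Fock space. The quotient satisfies $[[a,b],c]=0$. It therefore has the column-row property, even for $d=\infty$.
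\item[b)] Let $d=2$, and let $I$ be generated by $x_1x_2-qx_2x_1$, where $q^r=1$. The polynomials modulo $I$ are spanned by $r^2$ elements over their center, so they satisfy the standard identity of degree $r^2+1$. Again the column-row property holds.
\end{enumerate}

\subsection{Other targets}
Formula \eqref{eq:solution} applies unchanged to matrices $\phi_j$ over $\cL_d$. An interpolating sequence therefore interpolates block matrix targets, with the same bound.

The sequences constructed in \cite[Section 8]{AJP20} interpolate targets which are bounded in the operator norm rather than in the $\mathrm{NP}$ norm. Theorem~\ref{thm:carleson} and the open mapping theorem characterize these as well. For $X^j\in\cB^d_{n_j}$, every bounded sequence $Y^j\in\cM_{n_j}$ can be interpolated if and only if \eqref{eq:WS} and \eqref{eq:CM} hold and there is a constant $\kappa$ with $\|Y\|_{\NP{X^j}}\le\kappa\|Y\|$ for all $j$ and all $Y\in\cM_{n_j}$.

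\end{document}
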